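\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ein}{\mathrm{Ein}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{preremark}{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\numberwithin{equation}{section}

\begin{document}
\title[Weak Solutions of the Einstein-Vlasov System]{Existence and uniqueness of bounded weak solutions of the Einstein-Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Einstein-Vlasov system in wave coordinates is locally well posed, without symmetry, for distribution functions that are merely bounded and compactly supported. The solution is unique among all weak solutions with a Lipschitz metric, compact support and bounded particle density, and it is stable in the Wasserstein distance. The proof carries to general relativity the optimal transportation method of Loeper \cite{Loeper} and of Sospedra-Alfonso and Agueh \cite{SA}.
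\end{abstract}
\maketitle

\section{Introduction}
\label{Intro}

The Einstein-Vlasov (EV) system models a collisionless gas whose particles fall freely in the spacetime that they curve. It is the general relativistic counterpart of the Vlasov-Poisson system; see \cite{Andreasson,Rendall} for surveys.

We work on $[0,T]\times\R^3$ with $x^0=t$, and we set the particle mass, the speed of light and Newton's constant to one. Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and $\partial=(\partial_t,\nabla)$. Let $\G$ be the set of symmetric $4$-by-$4$ matrices $G$ with $G_{00}<0$ and $(G_{jl})>0$. The inverse of such a matrix satisfies $G^{00}<0$ and $(G^{jl})>0$. For $G\in\G$ and a canonical momentum $p=(p_1,p_2,p_3)$, let $p_0=-H(G,p)$ be the root of $G^{\mu\nu}p_\mu p_\nu=-1$ for which $p^0>0$. Differentiating this relation gives
\begin{equation}
\label{Hamiltonian}
v^j(G,p):=\frac{\partial H}{\partial p_j}=\frac{p^j}{p^0},\qquad H_G\cdot\delta G=-\frac{p^\mu p^\nu}{2p^0}\,\delta G_{\mu\nu}.
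\end{equation}
The timelike geodesics of a metric $g(t,x)\in\G$ are the solutions of
\begin{equation}
\label{Characteristics}
\dot X=v(g(t,X),P),\qquad \dot P=-H_G(g(t,X),P)\cdot\nabla g(t,X).
\end{equation}
The EV system consists of the Vlasov equation for the distribution function $f(t,x,p)$,
\begin{equation}
\label{Vlasov}
\partial_tf+\nabla_x\cdot(vf)-\nabla_p\cdot\big((H_G\cdot\nabla g)f\big)=0,
\end{equation}
coupled with Einstein's equations
\begin{equation}
\label{Einstein}
\Ein_{\mu\nu}=8\pi T_{\mu\nu},\qquad T_{\mu\nu}=\frac{1}{\sqrt{|\det g|}}\int_{\R^3}\frac{p_\mu p_\nu}{p^0}\,f\,dp .
\end{equation}

To fix the gauge, set $\Gamma_\nu=g^{\alpha\beta}(\partial_\alpha g_{\beta\nu}-\frac12\partial_\nu g_{\alpha\beta})$ and
$$
L_G=\frac{G^{\mu\nu}}{G^{00}}\,\partial_\mu\partial_\nu=:\partial_t^2+2b^j(G)\partial_t\partial_j-a^{jl}(G)\partial_j\partial_l .
$$
With a semicolon for the covariant derivative, the Ricci tensor has the well-known form \cite{Ringstrom}
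\begin{equation}
\label{Ricci}
R_{\mu\nu}=-\tfrac12g^{00}\big(L_gg-N(g,\partial g)\big)_{\mu\nu}+\tfrac12(\Gamma_{\mu;\nu}+\Gamma_{\nu;\mu}),
\end{equation}
where $N$ is a quadratic form in $\partial g$ whose coefficients are smooth functions of $g$. In wave coordinates, i.e., when $\Gamma=0$, the equations (\ref{Einstein}) become
\begin{equation}
\label{Reduced}
L_gg=N(g,\partial g)+\int_{\R^3}S(g,p)f\,dp,\qquad S_{\mu\nu}(G,p)=\frac{16\pi\,(p_\mu p_\nu+\frac12G_{\mu\nu})}{|G^{00}|\sqrt{|\det G|}\;p^0}.
\end{equation}
We call (\ref{Vlasov}), (\ref{Reduced}) the reduced system. Its Cauchy datum is $(g,\partial_tg,f)|_{t=0}=(g_0,\dot g_0,f_0)$. For the EV system the datum must also satisfy the constraints
\begin{equation}
\label{Constraints}
\Gamma_\nu=0,\qquad \Ein^0{}_\nu=8\pi T^0{}_\nu\qquad\hbox{at } t=0,
\end{equation}
in which $\partial_t^2g$ does not appear. We denote the Minkowski matrix by $\eta$.

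\begin{definition}
\label{Definition Solution}
A pair $(g,f)$ is a weak solution of the reduced system on $[0,T]$ if
\begin{enumerate}
\item $g$ is Lipschitz on $[0,T]\times\R^3$ with values in a compact subset of $\G$, $\partial g\in L^\infty_tL^2_x$ and $g(0)-\eta\in L^6$;
\item $f$ is a weakly continuous curve of non-negative measures supported in a fixed compact subset of $\R^6$, and $\rho=\int f\,dp$ belongs to $L^\infty_{t,x}$;
\item (\ref{Vlasov}) and (\ref{Reduced}) hold in the sense of distributions.
\end{enumerate}
It is a weak solution of the EV system if in addition $\Gamma=0$. We say that its metric is regular if $\partial^2g\in L^\infty_t(L^2_x\cap L^q_x)$ for some $3<q<\infty$.
\end{definition}

The products in (\ref{Vlasov}) are well defined because $\rho$ is a function. By (\ref{Reduced}) we have $\partial_t^2g\in L^\infty_tH^{-1}_x$, so $\partial_tg$ is weakly continuous in $L^2$ and the datum makes sense.

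A rough $f_0$ forces a rough gravitational datum, through the constraints. We therefore ask for Sobolev regularity only after removing the field that the particles carry with them. The map $(G,p)\mapsto(G,v)$ is a diffeomorphism of $\G\times\R^3$ onto the open set
$$
\T=\{\zeta=(G,v):\ G\in\G,\ (1,v)\hbox{ is timelike for }G\},
$$
and we use it to regard $S$ as a function of $\zeta$. For $\zeta\in\T$ the quadratic form
\begin{equation}
\label{Symbol}
E(\zeta,\xi)=a^{jl}\xi_j\xi_l+2(b\cdot\xi)(v\cdot\xi)-(v\cdot\xi)^2
\end{equation}
is positive definite. Indeed, it equals $G^{\mu\nu}\xi_\mu\xi_\nu/|G^{00}|$ at $\xi_0=-v\cdot\xi$, and a non-zero covector that annihilates a timelike vector is spacelike. We define the \emph{bound field} $(w_0,\dot w_0)$ of the datum by its Fourier transform,
\begin{equation}
\label{Bound Field}
\big(\widehat{w_0},\widehat{\dot w_0}\big)(\xi)=\int_{\R^6}(1,-iv\cdot\xi)\,\frac{S(\zeta)}{1+E(\zeta,\xi)}\,e^{-ix\cdot\xi}f_0(x,p)\,dxdp,
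\end{equation}
where $\zeta=(g_0(x),v(g_0(x),p))$. It is the sum of the boosted Newtonian fields of the particles, screened at large distances.

\begin{definition}
\label{Definition Data}
Let $5/2<s<3$. A datum $(g_0,\dot g_0,f_0)$ is admissible if $f_0\in L^\infty(\R^6)$ is non-negative with compact support, $g_0$ is continuous with values in a compact subset of $\G$, $g_0-\eta\in L^6$, and
\begin{equation}
\label{Admissible}
\nabla(g_0-w_0)\in H^{s-1},\qquad \dot g_0-\dot w_0\in H^{s-1}.
\end{equation}
\end{definition}

The differences in (\ref{Admissible}) represent the gravitational radiation in the datum. They are measured in $L^2$-based spaces because free waves do not preserve $W^{2,q}$ for $q\neq2$. If the momentum averages of $f_0$ lie in $H^{s-2}$, as for the indicator function of a ball in $\R^6$, then (\ref{Admissible}) is the usual condition $\nabla g_0,\dot g_0\in H^{s-1}$; see Remark \ref{Remark Averages}.

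Local well-posedness of the EV system is due to Choquet-Bruhat \cite{CB}; a complete treatment is in \cite{Ringstrom}. These results require several derivatives of $f$, as do the proofs of the stability of Minkowski space \cite{FJS,LT}. In spherical symmetry, Rein and Rendall \cite{RR} work with $f\in C^1$, and Moschidis \cite{Moschidis} has a stability estimate in a rough norm for smooth solutions of the massless system. Bodies of dust with a sharp boundary and a regular interior are treated in \cite{CBF}. For the vacuum equations, energy methods reach $H^s$ with $s>5/2$ \cite{HKM}, and dispersive methods reach $s>2$ \cite{KR,ST} and $s=2$ \cite{KRS}.

When the field equation is simpler, no derivative of $f$ is needed. For the Vlasov-Poisson system, Robert \cite{Robert} proved uniqueness for bounded compactly supported solutions and Loeper \cite{Loeper} for solutions with bounded density. Sospedra-Alfonso and Agueh \cite{SA} treated the relativistic Vlasov-Darwin system, and Cheverry and Ibrahim \cite{CI} the relativistic Vlasov-Maxwell system with data in $L^\infty\times H^1\times H^1$. For the EV system without symmetry, both existence and uniqueness at this level appear to have been open. We prove the following.

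\begin{theorem}
\label{Main Theorem}
Let $(g_0,\dot g_0,f_0)$ be an admissible datum that satisfies (\ref{Constraints}). Then for some $T>0$ the EV system has a weak solution $(g,f)$ on $[0,T]$ with this datum. Its metric is regular, $0\leq f\leq\|f_0\|_{L^\infty}$, and $(g,\partial_tg,f)(t)$ is admissible for every $t$. The timelike geodesics of $g$ are determined by their initial conditions. Any weak solution in the sense of Definition \ref{Definition Solution} with the same datum coincides with $(g,f)$ as long as both are defined.
\end{theorem}

Uniqueness is a consequence of a stability estimate in the Wasserstein distance $W_2$. Here both distribution functions may be singular in $p$, so that dust is included.

\begin{theorem}
\label{Stability Theorem}
Let $(g_1,f_1)$ and $(g_2,f_2)$ be weak solutions of the reduced system on $[0,T]$ with $\int f_1=\int f_2$, and suppose that $g_1$ is regular. Set
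$$
Q(t)=\|\partial g_1(t)-\partial g_2(t)\|_{L^2}+W_2(f_1(t),f_2(t)).
$$
There are $\delta,C>0$, depending only on $T$, $q$ and the compact sets and norms in Definition \ref{Definition Solution}, such that $Q(0)\leq\delta$ implies
$$
Q(t)\leq Q(0)\exp\big(C\sqrt{|\ln Q(0)|}\big),\qquad 0\leq t\leq T.
$$
The right-hand side is read as zero if $Q(0)=0$.
\end{theorem}

Theorem \ref{Main Theorem} has no size restriction. Our last result shows that its hypotheses do not conceal any regularity of $f_0$.

\begin{theorem}
\label{Data Theorem}
For each $R>0$ there is $\epsilon>0$ with the following property. If $f_0\in L^\infty(\R^6)$ is non-negative, supported in $B_\ell\times B_R$ and $\ell^2\|\int f_0\,dp\|_{L^\infty}\leq\epsilon$, then $f_0$ is part of an admissible datum that satisfies (\ref{Constraints}).
\end{theorem}

The smallness condition says that the body is much larger than its Schwarzschild radius. Every bounded compactly supported $f_0\geq0$ meets it after a dilation of the coordinates, which replaces $f_0$ by $f_0(x/\lambda,\lambda p)$ with $\lambda$ large. We stress that the results are local in time and that uniqueness is asserted in wave coordinates. We do not discuss whether a rough solution given in other coordinates can be brought to this gauge.

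The plan of the uniqueness proof is that of \cite{SA}. One uses canonical momenta, bounds the difference of field-dependent moments in $H^{-1}$ by the transportation cost, and inserts this bound in the energy estimate for the nonlinear field equation. Two obstacles are new. The field equation is hyperbolic, so its energy estimate gains one derivative where two are needed. Moreover, the force is only in $W^{1,q}$, and not log-Lipschitz. Both are overcome by the positivity of (\ref{Symbol}), which expresses that massive particles do not resonate with gravitational waves. For the flat wave operator this mechanism is due to Glassey and Strauss \cite{GS} and to Bouchut, Golse and Pallard \cite{BGP}. We need it for a metric that is itself rough and unknown, and for existence we apply it twice. Conditions similar to (\ref{Admissible}) occur in the electrodynamics of point charges \cite{DH}. The weight that produces the square root in Theorem \ref{Stability Theorem} is borrowed from \cite{Iacobelli}.

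Section \ref{Preliminaries Section} collects facts on multipliers, on the wave equation and on the gauge. Section \ref{Transport Section} contains the transportation estimate, and Section \ref{Estimates Section} the three main estimates on the metric. The theorems are proved in Sections \ref{Stability Section}--\ref{Data Section}. Function spaces are over $\R^3$ unless stated otherwise, $B_R$ is the ball of radius $R$ centered at the origin, and $\omega(\delta)=\delta(1+\ln_+(1/\delta))$.

\section{Preliminaries}
\label{Preliminaries Section}

Let $\Sigma^k$ be the class of smooth $m(\xi)$ with $|\partial^\alpha m(\xi)|\leq C_\alpha(1+|\xi|)^{k-|\alpha|}$, and let $m(D)$ be the associated Fourier multiplier. For $m\in\Sigma^0$ it is bounded on $L^r$, $1<r<\infty$. We shall use the commutator theorem of Calder\'on and of Coifman and Meyer \cite{CM}:
\begin{equation}
\label{Calderon}
\|[c,m(D)]\psi\|_{L^r}\leq C\|\nabla c\|_{L^\infty}\|\psi\|_{L^r},\qquad m\in\Sigma^1,\quad 1<r<\infty .
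\end{equation}
Here and in the next lemma, the constants are controlled by finitely many seminorms of $m$.

\begin{lemma}
\label{Lemma Multipliers}
Let $c\in W^{1,\infty}$, $\beta\in L^\infty$, $1<r<\infty$ and $5/2<s<3$.
\begin{enumerate}
\item[(a)] If $m\in\Sigma^0$, then $[c,m(D)]$ maps $L^r$ to $W^{1,r}$ and $H^{-1}$ to $L^2$.
\item[(b)] If $m\in\Sigma^{-1}$ and $\psi\in L^\infty$, then $m(D)\psi$ is bounded and has modulus of continuity $C\|\psi\|_{L^\infty}\,\omega$.
\item[(c)] If $\nabla\beta\in L^3$, multiplication by $\beta$ is bounded on $H^\sigma$ for $|\sigma|\leq1$. If $\nabla^2c\in L^3$ and $m\in\Sigma^{-1}$, then $[c,m(D)]$ maps $L^2$ to $H^2$.
\item[(d)] If $m\in\Sigma^0$ and $\psi\in L^2\cap L^\infty$, then
\begin{eqnarray}
\label{First Order}
\|[\beta,m(D)]\psi\|_{H^{s-2}} & \leq & C\|\nabla\beta\|_{L^2}\|\psi\|_{L^\infty},\\
\label{Second Order}
\|[c,m(D)]\psi-i(\partial_{\xi_j}m)(D)(\psi\,\partial_jc)\|_{H^{s-1}} & \leq & C\|\nabla^2c\|_{L^2}\|\psi\|_{L^\infty}.
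\end{eqnarray}
\end{enumerate}
\end{lemma}

{\em Proof}. The identity
\begin{equation}
\label{Leibniz}
\partial_j[c,m(D)]\psi=\partial_jc\;m(D)\psi+[c,(i\xi_jm)(D)]\psi
\end{equation}
and (\ref{Calderon}) give the first claim in (a), and the second is its dual. The first claim in (c) follows from $H^1\subset L^6$ when $\sigma=1$, and then by duality and interpolation. The second follows from the first, applied to $\beta=\partial_jc$, together with (\ref{Leibniz}) and (a).

For (b) and (d), take a dyadic decomposition $m=\sum m_\lambda$, $\lambda=1,2,4,\dots$. If $m\in\Sigma^k$, the kernel $k_\lambda$ of $m_\lambda(D)$ satisfies $|\nabla^jk_\lambda(z)|\leq C\lambda^{3+k+j}(1+\lambda|z|)^{-7}$ for $j\leq2$. When $k=-1$, the increment of $m_\lambda(D)\psi$ over a distance $\delta$ is thus at most $C\min(\delta,\lambda^{-1})\|\psi\|_{L^\infty}$, and its size is at most $C\lambda^{-1}\|\psi\|_{L^\infty}$. Summation gives (b).

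The dyadic pieces of the functions in (\ref{First Order}) and (\ref{Second Order}) are
\begin{eqnarray*}
I_\lambda(x) & = & \int k_\lambda(x-y)\big(\beta(x)-\beta(y)\big)\psi(y)\,dy,\\
II_\lambda(x) & = & \int k_\lambda(x-y)\big(c(x)-c(y)-\nabla c(y)\cdot(x-y)\big)\psi(y)\,dy.
\end{eqnarray*}
For fixed $z=x-y$, the two brackets have $L^2_x$-norms at most $|z|\|\nabla\beta\|_{L^2}$ and $|z|^2\|\nabla^2c\|_{L^2}$. The $x$-gradient of the second bracket is $\nabla c(x)-\nabla c(y)$, which has the form of the first. By Leibniz' rule and Minkowski's inequality,
\begin{eqnarray*}
\|I_\lambda\|_{H^j} & \leq & C\lambda^{j-1}\|\nabla\beta\|_{L^2}\|\psi\|_{L^\infty},\qquad j=0,1,\\
\|II_\lambda\|_{H^j} & \leq & C\lambda^{j-2}\|\nabla^2c\|_{L^2}\|\psi\|_{L^\infty},\qquad j=0,1,2.
\end{eqnarray*}
Interpolation yields the summable factor $\lambda^{s-3}$ in both cases.
\qed

\smallskip

It is convenient to write the wave equation for pairs $U=(u,u')$. Set
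$$
\LL_gU=\big(\partial_tu-u',\ \partial_tu'+2b^j\partial_ju'-a^{jl}\partial_j\partial_lu\big),\qquad \|U\|_\sigma=\|\nabla u\|_{H^{\sigma-1}}+\|u'\|_{H^{\sigma-1}},
$$
with $a,b$ evaluated at $g$, so that $\LL_g(u,\partial_tu)=(0,L_gu)$.

\begin{lemma}
\label{Lemma Wave}
Let $g$ be Lipschitz with values in a compact subset of $\G$. Let $\sigma=1$, or let $1\leq\sigma\leq3$ and $\nabla^2g\in L^\infty_tL^3_x$. If $\|U(0)\|_\sigma<\infty$ and $Z\in L^1_t(H^\sigma\times H^{\sigma-1})$, then $\LL_gU=Z$ has exactly one solution with $\|U\|_1\in L^\infty_t$, and
$$
\|U(t)\|_\sigma\leq Ce^{C't}\Big(\|U(0)\|_\sigma+\int_0^t\|Z\|_\sigma\,d\tau\Big).
$$
The constant $C$ depends only on the compact set, while $C'$ also depends on the stated norms of $g$.
\end{lemma}

{\em Proof}. The vector $V=(\nabla u,u')$ solves a symmetric hyperbolic system with Lipschitz coefficients and energy $\int(|u'|^2+a^{jl}V_jV_l)\,dx$. This gives the estimate for $\sigma=1$. It applies to every solution with $V\in L^\infty_tL^2_x$, by mollification in $x$ and Friedrichs' commutator lemma, and uniqueness follows. For $\sigma=3$ we differentiate the system up to twice in $x$. The commutators are bounded by $C(|\nabla^2V|+|\nabla V|+|\nabla^2g||\nabla V|)$, whose $L^2$-norm is at most $C(1+\|\nabla^2g\|_{L^3})\|V\|_{H^2}$. Existence follows by smoothing the coefficients, and the intermediate values of $\sigma$ by interpolation of the solution operator.
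\qed

\smallskip

Next we define moments with symbols as weights. Let $\Sigma^k_\T$ be the class of smooth $m(\zeta,\xi)$ that vanish for $\zeta$ outside a compact subset of $\T$, and whose $\zeta$-derivatives of each order are bounded in $\Sigma^k$. Expanding in a Fourier series in $\zeta$ and multiplying by a cutoff, we get
\begin{equation}
\label{Separation}
m(\zeta,\xi)=\sum_n\phi_n(\zeta)m_n(\xi),
\end{equation}
where the $\phi_n\in C^\infty_0(\T)$ have a common compact support and $C^j$-norms of polynomial growth in $n$, while the $\Sigma^k$-seminorms of $m_n$ decay faster than any power. Hence the estimates of Lemma \ref{Lemma Multipliers} can always be summed over $n$.

Let $g$ be Lipschitz. By a \emph{timelike measure} we mean a weakly continuous curve $F(t)$ of signed measures on a fixed compact subset of $\R^3_x\times\R^3_v$, such that $|F|$ has a bounded spatial density and $(g(t,x),v)$ stays in a compact set $K\subset\T$ on the support of $F$. For $m\in\Sigma^k_\T$ we define $F[m]$ and $F'[m]$ by
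$$
\widehat{F[m]}(t,\xi)=\int m(g(t,x),v,\xi)\,e^{-ix\cdot\xi}\,dF(t),\qquad F'[m]=\partial_tF[m]+\partial_jF[v^jm].
$$
If $\phi$ does not depend on $\xi$, then $F[\phi]=\int\phi(g,v)F\,dv$ is an ordinary moment. In general, $F[m]=\sum m_n(D)F[\phi_n]$ and $F'[m]=\sum m_n(D)F'[\phi_n]$. For $c$ smooth on $\G$ we call
\begin{equation}
\label{Commutator}
c(g)F[m]-F[cm]=\sum_n[c(g),m_n(D)]F[\phi_n]
\end{equation}
a \emph{commutator of order $k$}. We multiply $S$ by a cutoff equal to one near $K$, without changing its name, so that $S\in\Sigma^0_\T$.

\begin{lemma}
\label{Lemma Bound Field}
Let $F$ be a timelike measure and $m\in\Sigma^k_\T$, $k\leq0$. Set
$$
m^\sharp=\frac{m}{1+E}\in\Sigma^{k-2}_\T,\qquad m^\flat=-i(v\cdot\xi)\,m^\sharp\in\Sigma^{k-1}_\T .
$$
Then, with $\mathcal C$ a finite sum of commutators of order $k$,
$$
\LL_g\big(F[m^\sharp],F[m^\flat]\big)=\big(0,F[m]\big)+\big(F'[m^\sharp],\ F'[m^\flat]-F[m^\sharp]+\mathcal C\big).
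$$
\end{lemma}

{\em Proof}. The symbol classes are as claimed because $E\geq|\xi|^2/C$ on compact subsets of $\T$. By the definition of $F'$,
$$
\partial_tF[m^\sharp]=F[m^\flat]+F'[m^\sharp],\qquad \partial_tF[m^\flat]=F[-(v\cdot\xi)^2m^\sharp]+F'[m^\flat].
$$
The other terms of the second component are
$$
2b^j(g)F[\xi_j(v\cdot\xi)m^\sharp]+a^{jl}(g)F[\xi_j\xi_lm^\sharp].
$$
We move $a$ and $b$ inside by (\ref{Commutator}). The three symbols then add up to $Em^\sharp=m-m^\sharp$.
\qed

\smallskip

\begin{remark}
\label{Remark Averages}
If $F$ is the image of $f_0$ under $(x,p)\mapsto(x,v(g_0(x),p))$, then $(w_0,\dot w_0)=(F[S^\sharp],F[S^\flat])$. This pair lies in $W^{2,r}\times W^{1,r}$ for all $1<r<\infty$. Since $H^{s-2}\subset L^q$ for
\begin{equation}
\label{Exponent}
q=\frac{6}{7-2s}\in\,]3,6[,
\end{equation}
an admissible datum has $\nabla g_0,\dot g_0\in H^1\cap W^{1,q}$. Suppose now that $g_0$ is Lipschitz and that $\|\int\phi(p)f_0\,dp\|_{H^{s-2}}\leq C\|\phi\|_{C^j}$ for some $j$ and all $\phi$. Separating the variables $G$ and $p$ as in (\ref{Separation}), and using that bounded Lipschitz functions multiply $H^{s-2}$, we find $(w_0,\dot w_0)\in H^s\times H^{s-1}$. The bound field can then be dropped from (\ref{Admissible}).
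\end{remark}

If $\partial^2g\in L^\infty_tL^q_x$ with $q>3$, the Gagliardo-Nirenberg inequality gives
\begin{equation}
\label{Holder}
\|\partial g(t)-\partial g(t')\|_{L^\infty}\leq C|t-t'|^{1-3/q}\|\partial^2g\|_{L^\infty_tL^q_x}.
\end{equation}
With Morrey's inequality, this shows that a regular metric is of class $C^1$. The derivatives $\nabla\partial g$ are weakly continuous in time with values in $L^2\cap L^q$, and by (\ref{Reduced}) so is $\partial_t^2g$. This is enough for the classical argument that propagates the gauge.

\begin{lemma}
\label{Lemma Gauge}
Let $(g,f)$ be a weak solution of the reduced system with regular metric. If its datum satisfies (\ref{Constraints}), then $\Gamma=0$.
\end{lemma}

{\em Proof}. By (\ref{Ricci}) and (\ref{Reduced}),
\begin{equation}
\label{Defect}
\Ein_{\mu\nu}-8\pi T_{\mu\nu}=\tfrac12\big(\Gamma_{\mu;\nu}+\Gamma_{\nu;\mu}-g_{\mu\nu}g^{\alpha\beta}\Gamma_{\alpha;\beta}\big).
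\end{equation}
By weak continuity this holds at $t=0$. There $\Gamma$ and $\nabla\Gamma$ vanish, so contraction with $g^{0\mu}$ gives
\begin{equation}
\label{Equivalence}
\Ein^0{}_\nu-8\pi T^0{}_\nu=\tfrac12g^{00}\partial_t\Gamma_\nu .
\end{equation}
Hence $\partial_t\Gamma(0)=0$. We now test (\ref{Vlasov}) with $\psi(t,x)p_\nu$. Along (\ref{Characteristics}) we have $\dot p_\nu=-H_G\cdot\partial_\nu g$, also for $\nu=0$. In view of (\ref{Hamiltonian}) we obtain
$$
\partial_\mu\big(\sqrt{|\det g|}\,T^\mu{}_\nu\big)=\tfrac12\sqrt{|\det g|}\,T^{\alpha\beta}\partial_\nu g_{\alpha\beta},
$$
which says that $T_{\mu\nu}$ is divergence free. The mollifications of $g$ converge locally in $C^1\cap W^{2,2}$. Therefore the contracted Bianchi identity and the Ricci identity for $\Gamma$ hold for $g$ in the sense of distributions. The divergence of (\ref{Defect}) is thus $g^{\alpha\beta}\Gamma_{\nu;\alpha\beta}+R_\nu{}^\mu\Gamma_\mu=0$, whence
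$$
|L_g\Gamma|\leq C|\partial\Gamma|+C\big(|\partial^2g|+|\partial g|^2\big)|\Gamma| .
$$
The last bracket is bounded in $L^3$, so $\|L_g\Gamma\|_{L^2}\leq C\|\partial\Gamma\|_{L^2}$. Lemma \ref{Lemma Wave} and Gronwall's inequality complete the proof.
\qed

\section{Tools from Optimal Transportation}
\label{Transport Section}

For compactly supported measures $f_1,f_2\geq0$ on $\R^6$ of equal mass, $W_2^2(f_1,f_2)$ is the minimum of $\int|z_1-z_2|^2d\gamma$ over all measures $\gamma\geq0$ with marginals $f_1$ and $f_2$.

Let $(g_i,f_i)$, $i=1,2$, be as in Theorem \ref{Stability Theorem}, and set $h=g_1-g_2$. Since $g_2$ is only Lipschitz, it need not have a geodesic flow. We use instead the superposition principle \cite[Theorem 8.2.1]{AGS}: a weakly continuous non-negative solution of finite mass of a continuity equation with a bounded Borel vector field is the family of time marginals of a measure on the integral curves of that field. We apply it to $f_1$ and $f_2$, and glue the two measures along an optimal plan between $f_1(0)$ and $f_2(0)$. The result is a measure $\pi$ on pairs of curves $Z_i=(X_i,P_i)$ such that $Z_i$ solves (\ref{Characteristics}) for $g_i$, $Z_i(t)_\#\pi=f_i(t)$, and
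\begin{equation}
\label{Coupling}
W_2(f_1(t),f_2(t))\leq\|Z_1(t)-Z_2(t)\|_\pi,\quad\hbox{with equality at }t=0.
\end{equation}
Here $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$.

The densities $\rho_i$ are bounded. Hence, for $\pi$-a.e. pair and a.e. $t$, both metrics are differentiable at both points $(t,X_i(t))$, and the chain rule applies. Along a solution of (\ref{Characteristics}) for a metric $g$, it shows that $\zeta=(g(t,X),\dot X)$ satisfies
\begin{equation}
\label{Zeta}
\dot\zeta=\sum_\beta\beta(t,X)\,V_\beta(\zeta),
\end{equation}
where $\beta$ runs over the components of $\partial g$, and the $V_\beta$ are smooth vector fields on $\T$ that do not depend on $g$. In particular the accelerations $\ddot X_i$ are uniformly bounded.

The points $(g_i(t,X_i),\dot X_i)$ stay in a compact subset of $\T$. We fix $\epsilon_0>0$ so small that its closed $\epsilon_0$-neighborhood $K$ lies in $\T$. In Lemmas \ref{Lemma Transport} and \ref{Lemma Metric} we work on an interval $[0,T']$ on which
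\begin{equation}
\label{Close}
\|h(t)\|_{L^\infty}\leq\epsilon_0 .
\end{equation}
Then $(g_j(t,X_i),\dot X_i)\in K$ for all $i,j$. Let $F_i=(X_i,\dot X_i)_\#\pi$. We regard $F=F_1-F_2$ as a timelike measure for the metric $g_2$, and we set
$$
d(t)=\|X_1(t)-X_2(t)\|_\pi+\|\dot X_1(t)-\dot X_2(t)\|_\pi .
$$
Note that $h(t)\in L^6$, so that $\|h\|_{L^6}\leq C\|\nabla h\|_{L^2}$.

\begin{lemma}
\label{Lemma Transport}
For $\phi$ supported in a fixed compact subset of $\T$,
$$
\|F[\phi]\|_{H^{-1}}\leq C\|\phi\|_{C^1}\,d,\qquad \|F'[\phi]\|_{H^{-1}}\leq C\|\phi\|_{C^2}\big(d+\|\partial h\|_{L^2}\big).
$$
\end{lemma}

{\em Proof}. In \cite{Loeper,SA}, bounds like the first one are obtained by displacement interpolation. As $f_i$ may be singular, we use instead the inequality
$$
|\psi(x)-\psi(y)|\leq C|x-y|\big(\mathcal M\nabla\psi(x)+\mathcal M\nabla\psi(y)\big),\qquad\psi\in C_0^\infty,
$$
where $\mathcal M$ is the Hardy-Littlewood maximal operator; see \cite{CDL}. Let $\zeta_i=(g_2(t,X_i),\dot X_i)$. Then $\|\zeta_1-\zeta_2\|_\pi\leq Cd$ and
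$$
\int\psi F[\phi]\,dx=\int\big(\psi(X_1)-\psi(X_2)\big)\phi(\zeta_1)\,d\pi+\int\psi(X_2)\big(\phi(\zeta_1)-\phi(\zeta_2)\big)d\pi .
$$
Since $\rho_i$ is bounded, $\|u(X_i)\|_\pi\leq C\|u\|_{L^2}$ for every $u$. The first estimate follows from the Cauchy-Schwarz inequality and the boundedness of $\mathcal M$ on $L^2$.

Differentiating the same identity in time, we find
$$
\int\psi F'[\phi]\,dx=\int\big(\psi(X_1)\,\nabla_\zeta\phi(\zeta_1)\cdot\dot\zeta_1-\psi(X_2)\,\nabla_\zeta\phi(\zeta_2)\cdot\dot\zeta_2\big)d\pi .
$$
By (\ref{Zeta}), for both values of $i$,
$$
\dot\zeta_i=\sum_\beta\beta(t,X_i)V_\beta(\zeta_i)+O\big(|h(t,X_i)|+|\partial h(t,X_i)|\big),
$$
where $\beta$ runs over the components of $\partial g_1$. Therefore
$$
F'[\phi]=\sum_\beta\beta\,F[V_\beta\phi]+O\big(\|\phi\|_{C^1}(|h|+|\partial h|)(\rho_1+\rho_2)\big).
$$
The remainder has $L^2$-norm at most $C\|\phi\|_{C^1}\|\partial h\|_{L^2}$. Because $g_1$ is regular, $\beta$ multiplies $H^{-1}$ by Lemma \ref{Lemma Multipliers}(c), and the first estimate applies to the sum.
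\qed

\section{Final Estimates}
\label{Estimates Section}

We begin with the hyperbolic analogue of the estimate on the potentials in \cite{SA}. The notation is that of Section \ref{Transport Section}.

\begin{lemma}
\label{Lemma Metric}
As long as (\ref{Close}) holds,
$$
\|\partial h(t)\|_{L^2}\leq C\Big(\|\partial h(0)\|_{L^2}+d(0)+d(t)+\int_0^t\big(d+\|\partial h\|_{L^2}\big)d\tau\Big).
$$
\end{lemma}

{\em Proof}. Subtracting the two equations (\ref{Reduced}), we get $L_{g_2}h=F[S]+I$, where
$$
I=(L_{g_2}-L_{g_1})g_1+N(g_1,\partial g_1)-N(g_2,\partial g_2)+\int\big(S(g_1,v)-S(g_2,v)\big)F_1\,dv .
$$
We have $|I|\leq C|\partial h|+C|h|\,(|\partial^2g_1|+|\partial g_1|^2+\rho_1)$, and the bracket is bounded in $L^3$. Hence $\|I\|_{L^2}\leq C\|\partial h\|_{L^2}$.

Let $W=(F[S^\sharp],F[S^\flat])$. The two symbols have orders $-2$ and $-1$, so Lemma \ref{Lemma Transport} gives
$$
\|W\|_{H^1\times L^2}\leq Cd,\qquad \|(F'[S^\sharp],F'[S^\flat])\|_{H^1\times L^2}\leq C\big(d+\|\partial h\|_{L^2}\big).
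$$
By Lemma \ref{Lemma Multipliers}(a), which only requires $g_2$ to be Lipschitz, a commutator of order $0$ has $L^2$-norm at most $Cd$. Now apply Lemma \ref{Lemma Bound Field}. In the equation for $U=(h,\partial_th)-W$ the source $F[S]$ cancels, and
$$
\|\LL_{g_2}U\|_{H^1\times L^2}\leq C\big(d+\|\partial h\|_{L^2}\big).
$$
The claim follows from Lemma \ref{Lemma Wave} with $\sigma=1$.
\qed

\smallskip

The next lemma replaces the log-Lipschitz estimate on the force. It says that, along timelike curves, the force is log-Lipschitz up to a total derivative.

\begin{lemma}
\label{Lemma Force}
Let $(g,f)$ be a weak solution of the reduced system with regular metric, and let $K\subset\T$ be compact. Let $X_1,X_2$ be curves with $|\ddot X_i|\leq A$ and $\zeta_i:=(g(t,X_i),\dot X_i)\in K$. Then there is a Lipschitz function $\Theta(t)$ such that $|\Theta|\leq C|X_1-X_2|$ and, for a.e. $t$,
$$
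\big|\nabla g(t,X_1)-\nabla g(t,X_2)-\dot\Theta\big|\leq C\big(\omega(|X_1-X_2|)+|\dot X_1-\dot X_2|\big).
$$
The constant depends only on $K$, $A$ and the bounds on the solution.
\end{lemma}

{\em Proof}. For fixed $\zeta=(G,v)$, the definition (\ref{Symbol}) amounts to the operator identity
$$
L_G=(\partial_t+v\cdot\nabla)\big(\partial_t+(2b(G)-v)\cdot\nabla\big)+E(\zeta,D).
$$
Let $\chi\in C_0^\infty(\T)$ equal one on $K$. Set $m^0=\chi/(1+E)\in\Sigma^{-2}_\T$ and $m=i\xi m^0\in\Sigma^{-1}_\T$. Since $\chi\nabla g=m^0(\zeta,D)\nabla g+m(\zeta,D)E(\zeta,D)g$, we have for $\zeta\in K$
\begin{equation}
\label{Division}
\nabla g=(\partial_t+v\cdot\nabla)\Phi+\Psi,
\end{equation}
where
\begin{eqnarray*}
\Phi(t,x,\zeta) & = & -m(\zeta,D)\big(\partial_tg+(2b(G)-v)\cdot\nabla g\big),\\
\Psi(t,x,\zeta) & = & m^0(\zeta,D)\nabla g+m(\zeta,D)L_Gg .
\end{eqnarray*}
Both functions are extended by zero to $\zeta\notin\T$. As $q>3$, a multiplier of order $-1$ has its kernel in the dual of $L^q$. Moreover, $\partial g$ and $\partial^2g$ are bounded and weakly continuous with values in $L^q$. It follows that $\Phi$ and its $\zeta$-derivatives are of class $C^1$, and are bounded together with their first derivatives. For the same reason $\Psi$ is continuous, and (\ref{Division}) holds at every point.

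We only need $\Psi$ at $G=g(t,x)$. Write
$$
L_Gg=L_gg+\sum_c\big(c(G)-c(g)\big)\psi_c,
$$
where $c$ runs over the entries of $2b$ and $-a$, and $\psi_c\in L^\infty_tL^q_x$ is the corresponding second derivative of $g$. With the expansion (\ref{Separation}) of $m$,
$$
m(\zeta,D)L_Gg\,\Big|_{G=g(t,x)}=\sum_n\phi_n(g,v)\Big(m_n(D)L_gg+\sum_c[c(g),m_n(D)]\psi_c\Big).
$$
By (\ref{Reduced}) and the boundedness of $\rho$, the function $L_gg$ is bounded. Lemma \ref{Lemma Multipliers}(b) thus applies to the first term. The commutators are bounded and Lipschitz in $x$, by (\ref{Leibniz}), Lemma \ref{Lemma Multipliers}(a) and the embedding $W^{1,q}\subset L^\infty$. The term $m^0(\zeta,D)\nabla g$ is Lipschitz in $(x,\zeta)$. Consequently
\begin{equation}
\label{Psi}
|\Psi(t,X_1,\zeta_1)-\Psi(t,X_2,\zeta_2)|\leq C\big(\omega(|X_1-X_2|)+|\dot X_1-\dot X_2|\big).
\end{equation}

Along $X_i$, the identity (\ref{Division}) reads
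$$
\nabla g(t,X_i)=\frac{d}{dt}\Phi(t,X_i,\zeta_i)-\Phi_\zeta(t,X_i,\zeta_i)\dot\zeta_i+\Psi(t,X_i,\zeta_i).
$$
Define
$$
\Theta=\Phi(t,X_1,\zeta_2)-\Phi(t,X_2,\zeta_2),\qquad \Xi=\int_0^1\Phi_\zeta\big(t,X_1,\zeta_2+\theta(\zeta_1-\zeta_2)\big)d\theta .
$$
Then $|\Theta|\leq C|X_1-X_2|$ and $\Phi(t,X_1,\zeta_1)-\Phi(t,X_2,\zeta_2)=\Theta+\Xi\,(\zeta_1-\zeta_2)$. Hence $\nabla g(t,X_1)-\nabla g(t,X_2)-\dot\Theta$ is the sum of the difference in (\ref{Psi}) and of
$$
\dot\Xi\,(\zeta_1-\zeta_2)+\big(\Xi-\Phi_\zeta(t,X_1,\zeta_1)\big)\dot\zeta_1-\big(\Xi-\Phi_\zeta(t,X_2,\zeta_2)\big)\dot\zeta_2 .
$$
Since $\dot\zeta_i$ and $\dot\Xi$ are bounded, this expression is at most $C(|X_1-X_2|+|\dot X_1-\dot X_2|)$.
\qed

\smallskip

The third estimate concerns the linear problem that we use to construct solutions. Fix an admissible datum and let $q$ be given by (\ref{Exponent}). For $M\geq1$ and $T\leq1$, let $\mathcal D$ be the set of symmetric matrix fields $g\in C^1([0,T]\times\R^3)$ with
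$$
g(0)=g_0,\qquad\partial_tg(0)=\dot g_0,\qquad\|\partial^2g\|_{L^\infty_t(L^2_x\cap L^q_x)}\leq M.
$$
We write $C_0$ for constants that depend only on the datum and $s$, and $C_M$ for those that may also depend on $M$. We always take $T$ small in terms of $M$. Then, by (\ref{Holder}) and integration in time, every $g\in\mathcal D$ satisfies $\|\partial g(t)\|_{L^2\cap L^\infty}\leq C_0$ and takes values in a compact subset of $\G$ that depends only on $g_0$.

For $g\in\mathcal D$, the vector field in (\ref{Characteristics}) is divergence free and belongs to $L^\infty_tW^{1,q}_{\rm loc}$. Its two components are bounded by $C_0$ and $C_0(1+|p|)$. By the theorem of DiPerna and Lions \cite{DL}, the equation (\ref{Vlasov}) then has a unique bounded solution $f$ with datum $f_0$, and it is the limit of the solutions for mollified metrics. Thus $0\leq f\leq\|f_0\|_{L^\infty}$ and $f$ is supported in a ball of radius $C_0$. From now on $F$ denotes the image of $f$ under $(x,p)\mapsto(x,v(g,p))$. It is a timelike measure for $g$, with a set $K$ that depends only on the datum.

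The term $N=N(g,\partial g)$ is only in $H^1$, so it cannot be treated as a source in $H^{s-1}$. We separate its rough part as follows. By the chain rule, $\partial_jN=B^\mu\partial_j\partial_\mu g+N_G\cdot\partial_jg$, where the $B^\mu$ are linear in $\partial g$ with coefficients smooth in $g$. With $J=(1-\Delta)^{-1}$, the identity $N=JN-J\partial_j\partial_jN$ becomes
\begin{equation}
\label{Splitting}
N=\Pi(g,\partial_tg)+N_0,
\end{equation}
where
$$
\Pi(u,u')=-J\partial_j\big(B^0\partial_ju'+B^l\partial_j\partial_lu\big),\qquad N_0=JN-J\partial_j(N_G\cdot\partial_jg).
$$
Since $N_G\cdot\partial_jg$ is cubic in $\partial g$, we have $\|N_0\|_{H^1}\leq C_0$ and $\|N_0\|_{H^2}\leq C_M$. The boundedness of $B^\mu$ and Lemma \ref{Lemma Multipliers}(c) give
\begin{equation}
\label{Pi}
\|\Pi U\|_{H^1}\leq C_0\|U\|_2,\qquad\|\Pi U\|_{H^{\sigma-1}}\leq C_M\|U\|_\sigma,\quad1\leq\sigma\leq3.
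\end{equation}

\begin{lemma}
\label{Lemma Linear}
Let $g\in\mathcal D$, with $T$ small in terms of $M$. Then the linear problem
\begin{equation}
\label{Linear}
L_g\tilde g=\Pi(\tilde g,\partial_t\tilde g)+N_0+F[S],\qquad(\tilde g,\partial_t\tilde g)(0)=(g_0,\dot g_0),
\end{equation}
has a unique solution with $\partial\tilde g\in L^\infty_tL^2_x$. For $0\leq t\leq T$ it satisfies
$$
\big\|(\tilde g,\partial_t\tilde g)-(F[S^\sharp],F[S^\flat])\big\|_s\leq C_0,\qquad\|\partial^2\tilde g\|_{L^2\cap L^q}\leq C_0 .
$$
\end{lemma}

{\em Proof}. Uniqueness follows from Lemma \ref{Lemma Wave} and (\ref{Pi}) with $\sigma=1$. We construct the solution as the sum of two bound fields and a remainder.

Let $\beta$ run over the components of $\partial g$. Each $\beta F$ is a timelike measure. Testing (\ref{Vlasov}) with $\psi(t,x)\phi(g,v(g,p))$ and using (\ref{Zeta}), we obtain
\begin{equation}
\label{Balance}
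F'[m]=\sum_\beta(\beta F)[V_\beta m].
\end{equation}
The product rule gives $(\beta F)'[\phi]=\beta F'[\phi]+\partial_t\beta\,F[\phi]+\partial_j\beta\,F[v^j\phi]$. Therefore
\begin{equation}
\label{Moments}
\begin{array}{c}
\|F[\phi]\|_{L^2\cap L^\infty}+\|(\beta F)[\phi]\|_{L^2\cap L^\infty}\leq C_0\|\phi\|_{C^0},\\[4pt]
\|(\beta F)'[\phi]\|_{L^2}\leq C_M\|\phi\|_{C^1}.
\end{array}
\end{equation}

\textbf{First bound field:} Let $w=F[S^\sharp]$ and $w'=F[S^\flat]$. Then $\partial_tw=w'+y$, where
$$
y=F'[S^\sharp]=\sum_\beta(\beta F)[V_\beta S^\sharp],\qquad\|y\|_{H^2}\leq C_0 .
$$
By Lemma \ref{Lemma Bound Field},
\begin{eqnarray}
\label{Errors}
\lefteqn{L_gw-\Pi(w,\partial_tw)-F[S]}\nonumber\\
& = & -w-\Pi(0,y)+F'[S^\flat]+\mathcal C+\partial_ty+2b^j\partial_jy-\Pi(w,w').
\end{eqnarray}
Call a function \emph{removable} if it equals $\sum_\beta(\beta F)[m_\beta]$, with symbols $m_\beta\in\Sigma^{-1}_\T$ independent of $g$ and $M$, up to a term of norm at most $C_M$ in $L^\infty_tH^{s-1}_x$. We check that each term on the right-hand side of (\ref{Errors}) is removable.
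\begin{itemize}
\item $w$ and $\Pi(0,y)$ are bounded in $H^2\subset H^{s-1}$.
\item $F'[S^\flat]$ is removable by (\ref{Balance}).
\item $\mathcal C$ consists of commutators (\ref{Commutator}) with $m\in\Sigma^0_\T$. By (\ref{Second Order}), each of them equals $(\partial_j(c(g))F)[i\partial_{\xi_j}m]$ up to a term bounded in $H^{s-1}$. The factor $c'(g)$ can be absorbed in the symbol.
\item $\partial_ty=\sum(\beta F)[-i(v\cdot\xi)V_\beta S^\sharp]+\sum(\beta F)'[V_\beta S^\sharp]$, and the second sum is bounded in $H^2$ by (\ref{Moments}).
\item $b^j\partial_jy$ equals $\sum(\beta F)[i(b\cdot\xi)V_\beta S^\sharp]$ up to commutators of order $-1$. These are bounded in $H^2$ by Lemma \ref{Lemma Multipliers}(c).
\item $\Pi(w,w')$ is a sum of terms $J\partial_j\big(c(g)\beta\cdot F[m]\big)$ with $m\in\Sigma^0_\T$. By (\ref{First Order}), applied to the function $c(g)\beta$, such a term equals $J\partial_j(\beta F)[cm]$ up to a term bounded in $H^{s-1}$. The multiplier $J\partial_j$ has order $-1$ and can be absorbed in the symbol.
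\end{itemize}
Thus, for some $m_\beta\in\Sigma^{-1}_\T$,
\begin{equation}
\label{First Step}
\Big\|L_gw-\Pi(w,\partial_tw)-F[S]+\sum_\beta(\beta F)[m_\beta]\Big\|_{H^{s-1}}\leq C_M .
\end{equation}

\textbf{Second bound field:} Let $W=\sum_\beta\big((\beta F)[m_\beta^\sharp],(\beta F)[m_\beta^\flat]\big)$. By (\ref{Moments}) we have $\|W\|_{H^3\times H^2}\leq C_0$, and so $\|\Pi W\|_{H^2}\leq C_M$. Lemma \ref{Lemma Bound Field} with $k=-1$, together with (\ref{Moments}) and Lemma \ref{Lemma Multipliers}(c), gives
\begin{equation}
\label{Second Step}
\Big\|\LL_gW-\Big(0,\sum_\beta(\beta F)[m_\beta]\Big)\Big\|_{H^3\times H^2}\leq C_M .
\end{equation}

\textbf{Remainder:} We look for $(\tilde g,\partial_t\tilde g)$ in the form $(w,\partial_tw)+W+U$. By (\ref{First Step}) and (\ref{Second Step}), the problem (\ref{Linear}) becomes
$$
\LL_gU=(0,\Pi U)+Z,\qquad U(0)=(g_0-w_0,\ \dot g_0-\dot w_0-y(0))-W(0),
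$$
with a given $Z$ of norm at most $C_M$ in $L^\infty_t(H^s\times H^{s-1})$. Admissibility gives $\|U(0)\|_s\leq C_0$. By Lemma \ref{Lemma Wave}, (\ref{Pi}) and Picard iteration, there is a solution with
$$
\|U(t)\|_s\leq C_0e^{C_Mt}(C_0+C_Mt).
$$
For small $T$ this is bounded independently of $M$, and the first estimate of the lemma follows. Since $H^{s-2}\subset L^q$ and $(w,w')$ is bounded by $C_0$ in $W^{2,r}\times W^{1,r}$ for $r=2,q$, we get $\|\partial\tilde g\|_{H^1\cap W^{1,q}}\leq C_0$. Finally we solve (\ref{Linear}) for $\partial_t^2\tilde g$. The terms $\Pi(\tilde g,\partial_t\tilde g)$ and $N_0$ are bounded by $C_0$ in $H^1\subset L^2\cap L^q$, and hence $\|\partial_t^2\tilde g\|_{L^2\cap L^q}\leq C_0$.
\qed

\section{Proof of Theorem \ref{Stability Theorem}}
\label{Stability Section}

We return to the notation of Section \ref{Transport Section}, and first work on an interval on which (\ref{Close}) holds. Write $\delta X=X_1-X_2$ and $\delta P=P_1-P_2$, and set
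$$
Q_1(t)=\|\delta X(t)\|_\pi,\qquad Q_2(t)=\|\delta P(t)\|_\pi+\|\partial h(t)\|_{L^2}.
$$
By (\ref{Coupling}), $Q\leq Q_1+Q_2$ and $Q_1(0)+Q_2(0)\leq2Q(0)$. The first equation in (\ref{Characteristics}) gives
\begin{equation}
\label{Velocity}
|\dot X_1-\dot X_2|\leq C\big(|\delta X|+|\delta P|+|h(t,X_2)|\big).
\end{equation}
Since $\rho_2$ is bounded with compact support, $\|h(t,X_2)\|_\pi$ is controlled by the $L^2$-norm of $h(t)$ on a fixed ball. This norm is at most $CQ_2(t)$, and also at most $C(Q(0)+\int_0^tQ_2)$. Hence
\begin{eqnarray}
\label{Position}
Q_1(t) & \leq & C\Big(Q(0)+\int_0^t(Q_1+Q_2)\,d\tau\Big),\\
\label{Cost}
d(t) & \leq & C\Big(Q(0)+Q_1(t)+\|\delta P(t)\|_\pi+\int_0^tQ_2\,d\tau\Big).
\end{eqnarray}

For the momenta, let $k(t)=H_G(g_1(t,X_1),P_1)$, which is bounded and Lipschitz in $t$. The second equation in (\ref{Characteristics}) gives
$$
\frac{d}{dt}\delta P=-k\cdot\big(\nabla g_1(t,X_1)-\nabla g_1(t,X_2)\big)+O\big(|\delta X|+|\delta P|+(|h|+|\nabla h|)(t,X_2)\big).
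$$
We apply Lemma \ref{Lemma Force} to $g_1$ and absorb the total derivative into the momentum. In view of (\ref{Velocity}),
\begin{equation}
\label{Momentum}
\Big|\frac{d}{dt}(\delta P+k\cdot\Theta)\Big|\leq C\big(\omega(|\delta X|)+|\delta P|+(|h|+|\nabla h|)(t,X_2)\big).
\end{equation}
For every $\Lambda\geq1$ we have $\omega(|\delta X|)\leq\Lambda|\delta X|+e^{-\Lambda}$. We integrate (\ref{Momentum}) in time, use $|\Theta|\leq C|\delta X|$ and take the norm in $L^2(\pi)$. This yields
$$
\|\delta P(t)\|_\pi\leq C\Big(Q(0)+e^{-\Lambda}+Q_1(t)+\int_0^t(\Lambda Q_1+Q_2)\,d\tau\Big).
$$
We insert (\ref{Position}) here, then use the result in (\ref{Cost}), and finally apply Lemma \ref{Lemma Metric}. We find
$$
Q_2(t)\leq C\Big(Q(0)+e^{-\Lambda}+\int_0^t(\Lambda Q_1+Q_2)\,d\tau\Big).
$$
Together with (\ref{Position}), this shows that $Y=\sqrt\Lambda\,Q_1+Q_2$ satisfies
$$
Y(t)\leq C\sqrt\Lambda\Big(Q(0)+e^{-\Lambda}+\int_0^tY\,d\tau\Big),
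$$
with $C$ independent of $\Lambda$. By Gronwall's inequality,
$$
Q(t)\leq Y(t)\leq e^{C\sqrt\Lambda}\big(Q(0)+e^{-\Lambda}\big).
$$
The choice $\Lambda=|\ln Q(0)|$ if $0<Q(0)\leq e^{-1}$, or the limit $\Lambda\to\infty$ if $Q(0)=0$, gives the estimate of the theorem.

It remains to remove (\ref{Close}). The function $t\mapsto\|h(t)\|_{L^\infty}$ is continuous, and
$$
\|h\|_{L^\infty}\leq C\|h\|_{L^6}^{2/3}\|\nabla h\|_{L^\infty}^{1/3}\leq CQ^{2/3}.
$$
If $\delta$ is small, then $\|h\|_{L^\infty}\leq\epsilon_0/2$ at $t=0$, and also on every interval $[0,T']$ on which (\ref{Close}) holds. Hence (\ref{Close}) holds on $[0,T]$.
\qed

\section{Proof of Theorem \ref{Main Theorem}}
\label{Main Section}

\textbf{Existence:} Let $\varphi_t$ be a standard mollifier at scale $t$. The second derivatives of $t\,\varphi_t*\dot g_0$ in $(t,x)$ are convolutions of $\nabla\dot g_0$ with kernels bounded in $L^1$. By Remark \ref{Remark Averages}, $g_0+t\,\varphi_t*\dot g_0$ belongs to $\mathcal D$ if $M$ is large. We fix such an $M$ that also exceeds the constant $C_0$ of Lemma \ref{Lemma Linear}, and then fix $T$ accordingly. The set $\mathcal D$ is non-empty and convex. By (\ref{Holder}), Morrey's inequality and the Arzel\`a-Ascoli theorem, it is compact for the topology of $C^1$ convergence on compact sets. By Lemma \ref{Lemma Linear}, the map $g\mapsto\tilde g$ sends $\mathcal D$ into itself.

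This map is continuous. Indeed, let $g^n\to g$ in $\mathcal D$. Along a subsequence, the solutions $f^n$ of (\ref{Vlasov}) converge weakly-$*$ in $L^\infty$, and $\tilde g^n$ converges in $\mathcal D$, with second derivatives converging weakly in $L^2_{t,x}$. The coefficients in (\ref{Vlasov}) and (\ref{Linear}) are functions of $g^n$ and $\partial g^n$, so they converge boundedly and locally uniformly. The operators $J$ and $J\partial_j$ are weakly continuous on $L^2$. Hence the limits solve (\ref{Vlasov}) and (\ref{Linear}) for the metric $g$. These linear problems have unique solutions, so the whole sequence $\tilde g^n$ converges to $\tilde g$.

The Schauder-Tychonoff theorem provides a fixed point $g$. By (\ref{Splitting}), the pair $(g,f)$ is a weak solution of the reduced system, and its metric is regular. By Lemma \ref{Lemma Gauge} it solves the EV system. The first estimate in Lemma \ref{Lemma Linear} shows that it is admissible at every time.

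\smallskip

\textbf{Uniqueness:} We apply Theorem \ref{Stability Theorem} with $(g_1,f_1)=(g,f)$ and with $(g_2,f_2)$ any other weak solution with the same datum. Then $Q(0)=0$, so $Q\equiv0$ and the solutions coincide. Finally, two solutions of (\ref{Characteristics}) for $g$ with the same initial point satisfy (\ref{Velocity}) and (\ref{Momentum}) with $h=0$. The Gronwall argument of Section \ref{Stability Section}, applied to $\sqrt\Lambda\,|\delta X|+|\delta P|$, shows that they are equal.
\qed

\section{Proof of Theorem \ref{Data Theorem}}
\label{Data Section}

The equations are invariant under $(g,f)\mapsto(g(\ell t,\ell x),\ell^2f(\ell t,\ell x,p))$. Admissibility is invariant as well, because $(1+E)^{-1}-(\ell^{-2}+E)^{-1}$ is a symbol of order $-4$. We may therefore take $\ell=1$. We use the implicit function theorem, with $f_0$ as a small parameter in $L^\infty(B_1;L^1(B_R))$.

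Let $\mathcal B=\{c\in L^\infty:\nabla c\in H^1\cap W^{1,6}\}$. This is a Banach algebra of Lipschitz functions, on which composition with smooth functions is a smooth operation. Its elements multiply $H^2$. As their gradients lie in $L^3$, they also multiply the space $\mathcal Y=H^1\cap\dot H^{-1}$, which contains $H^1\cap L^{6/5}$. For a symmetric matrix $u$, write $\bar u=u-\frac12(\eta^{\alpha\beta}u_{\alpha\beta})\eta$. Let $\mathcal Z$ be the space of pairs $U=(u,u')$ of symmetric matrix fields with
$$
u\in L^6,\qquad\|U\|_3<\infty,\qquad\bar u_{jl}=\bar u'_{jl}=0 .
$$
With $F$ as in Remark \ref{Remark Averages}, we look for a datum of the form
\begin{equation}
\label{Ansatz}
g_0=\eta+F[S^\sharp]+u,\qquad\dot g_0=F[S^\flat]+u',\qquad U\in\mathcal Z .
\end{equation}
Such a datum is admissible if $f_0$ is bounded and non-negative. The moments $F[\phi]\in L^\infty(B_1)$ are linear in $f_0$ and smooth in $g_0\in\mathcal B$ near $\eta$, with derivatives controlled by $C^j$-norms of $\phi$. Hence $F[S^\sharp]\in\mathcal B$ is smooth in $(g_0,f_0)$ and vanishes for $f_0=0$. For small $(U,f_0)$, the first equation in (\ref{Ansatz}) thus determines $g_0\in\mathcal B$ as a smooth function of $(U,f_0)$.

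Write $\Gamma=\gamma^\alpha(g)\partial_\alpha g$, where the $\gamma^\alpha(G)$ are linear maps. We define $\partial_t^2g$ at $t=0$ by (\ref{Reduced}), and denote the resulting value of $\partial_t\Gamma$ by $\dot\Gamma$. Then
\begin{eqnarray*}
\Gamma & = & \gamma^0\dot g_0+\gamma^j\partial_jg_0,\\
\dot\Gamma & = & \gamma^0\big(a^{jl}\partial_j\partial_lg_0-2b^j\partial_j\dot g_0+F[S]\big)+\gamma^j\partial_j\dot g_0+N_1,
\end{eqnarray*}
where $N_1$ is quadratic in $(\dot g_0,\nabla g_0)$. The identity (\ref{Equivalence}) is algebraic, so (\ref{Constraints}) is equivalent to $\Gamma=\dot\Gamma=0$.

We claim that $(U,f_0)\mapsto(\Gamma,\dot\Gamma)$ is smooth with values in $H^2\times\mathcal Y$. The point is that the bound field satisfies the gauge condition to leading order. Indeed, let $\xi_0=-v\cdot\xi$, so that $p^\alpha\xi_\alpha=0$. The matrix $S$ is a multiple of $p_\mu p_\nu+\frac12G_{\mu\nu}$, whose trace with respect to $G$ is one. Thus $(\xi_\alpha\gamma^\alpha S)_\nu$ is a multiple of $(p^\alpha\xi_\alpha)p_\nu+\frac12\xi_\nu-\frac12\xi_\nu$, and
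\begin{equation}
\label{Cancellation}
\xi_\alpha\gamma^\alpha(G)S(\zeta)=0 .
\end{equation}
We insert the bound field in the two formulas above, leaving $N_1$ aside, and move all coefficients inside $F$ by (\ref{Commutator}). The contribution to $\Gamma$ is $F[i\xi_\alpha\gamma^\alpha S^\sharp]=0$, plus commutators of order $-1$. These lie in $H^2$ by Lemma \ref{Lemma Multipliers}(c). The contribution to $\dot\Gamma$, including the term $F[S]=F[(1+E)S^\sharp]$, is
$$
F\big[\gamma^0S^\sharp+(v\cdot\xi)\,\xi_\alpha\gamma^\alpha S^\sharp\big]=F[\gamma^0S^\sharp],
$$
plus commutators of order $0$. By Lemma \ref{Lemma Multipliers}(a), all of this lies in $H^1\cap L^{6/5}$. The term $N_1$ lies in $H^1\cap L^1$. What remains of $\Gamma$ and $\dot\Gamma$ are products of elements of $\mathcal B$ with $u',\nabla u\in H^2$ and with $\nabla u',\nabla^2u\in\mathcal Y$, respectively. Each of these terms is a rapidly convergent series of bounded multilinear expressions in $U$, in functions $c(g_0)\in\mathcal B$ and in moments $F[\phi_n]$. This proves the claim.

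The map vanishes at $(U,f_0)=0$, and its derivative with respect to $U$ at that point is
\begin{eqnarray*}
\Gamma_0=-\bar u'_{00}+\partial_j\bar u_{0j}, & \qquad & \Gamma_j=-\bar u'_{0j},\\
\dot\Gamma_0=-\Delta\bar u_{00}+\partial_j\bar u'_{0j}, & \qquad & \dot\Gamma_j=-\Delta\bar u_{0j}.
\end{eqnarray*}
The Laplacian is an isomorphism from $\{u\in L^6:\nabla u\in H^2\}$ onto $\mathcal Y$. We can therefore solve first for $\bar u_{0j}$ and $\bar u'_{0j}$, and then for $\bar u_{00}$ and $\bar u'_{00}$. So the derivative is an isomorphism from $\mathcal Z$ onto $H^2\times\mathcal Y$. For every small $f_0$, the implicit function theorem now gives $U\in\mathcal Z$ with $\Gamma=\dot\Gamma=0$.
\qed

\end{document}
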